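\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conv}[theo]{Convention}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GSV}{\mathrm{GSV}}

\begin{document}
\title[An Elementary Proof of the Criteria for Weighted Homogeneity]
{An Elementary Proof of the Vector Field Criteria for Weighted Homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Zhang proved the conjecture of da Silva Machado and Seade that an
isolated hypersurface singularity is weighted homogeneous exactly when it
carries a transverse, or a non-degenerate, logarithmic vector field.

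We deduce this theorem from Saito's criterion by one comparison of mapping
degrees and one application of Cauchy's inequality on a disc. The proof also
covers reducible plane curves. The same comparison of degrees leads to a
residue-free proof of their second theorem, on the minimal value of the
$\GSV$ index.
\end{abstract}
\maketitle

\section{Introduction}

A weighted homogeneous singularity carries an Euler vector field, and one may
ask which properties of that field are enough to force weighted homogeneity.

Let $D=\{f=0\}\subset(\CC^{n+1},0)$, $n\geq1$, be a reduced hypersurface germ
with an isolated singularity, with Milnor number $\mu$ and Tjurina number
$\tau$. It is \emph{weighted homogeneous} if in some coordinates it is defined
by a polynomial that is homogeneous for positive weights. By Saito's classical
criterion \cite{Sai71}, this amounts to $f$ lying in its Jacobian ideal
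$\cJ_f$. A holomorphic vector field $\nu$ on $(\CC^{n+1},0)$ is
\emph{logarithmic} if it is tangent to $D$, that is, if $\nu(f)=hf$ for some
holomorphic germ $h$.

The following theorem was conjectured by da Silva Machado and Seade in the
first version of \cite{MS}. It was proved by Liu and Zhang \cite{LZ}, who
assume $D$ irreducible when $n=1$.

\begin{theo}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item[$(i)$] The germ $(D,0)$ is weighted homogeneous.
\item[$(ii)$] In suitable coordinates, some logarithmic vector field with an
isolated zero at $0$ is transverse to the link spheres of $D$.
\item[$(iii)$] Some logarithmic vector field has a non-degenerate zero at $0$.
\end{enumerate}
\end{theo}

The spheres depend on the coordinates, and the choice of coordinates in $(ii)$
cannot be dropped \cite[Proposition 8.2]{LZ2}.

Several proofs are known. For $(iii)\Rightarrow(i)$, the paper \cite{LZ} uses
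microlocal and algebraic index formulas, and its companion \cite{LZ2} uses the
formal structure theory of logarithmic vector fields. The revised version of
\cite{MS} has a much shorter argument \cite[Lemma 3.1]{MS}, in which a Koszul
complex shows that $h(0)\neq0$ or $\mu=1$. All three rely on Saito's
criterion. Criteria in terms of the linear part of a derivation go back to
Scheja and Wiebe \cite{SW77}.

Condition $(ii)$ has so far needed heavier tools. A transverse field has a flow
that contracts $D$, and the problem is to control the ambient differential of
this flow at the singular point. In \cite{LZ} this is left to Morvan's work on
contracting automorphisms \cite{Mor}. In \cite[Lemmas 4.1 and 5.2]{LZ2} it
rests on the norm-preserving extension theorem of Agler, Kosi\'nski and
McCarthy. The proof of \cite[Lemma 2]{MS2}, which is valid for all reduced
germs, uses Cartan's Theorem~B, the open mapping theorem for Fr\'echet spaces
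and the Fredholm alternative.

Our proof consists of two observations. For $(ii)\Rightarrow(iii)$ we keep the
contracting flow of \cite{LZ,LZ2}, but note that a general vector is the
direction of the secants between two holomorphic arcs in $D$. Cauchy's
inequality in one variable then controls the differential of the flow
(Lemma~\ref{secant}). No extension theorem or functional analysis is needed,
and this is the main simplification. For $(iii)\Rightarrow(i)$ we note that if
$h(0)=0$, then $\nu$ and the conjugate gradient of $f$ are nowhere proportional
on a small sphere. Hence they have the same degree, and $\mu=1$
(Lemma~\ref{degree}). This recovers the dichotomy of \cite[Lemma 3.1]{MS} at
about the same length, but without syzygies. It also applies to degenerate
fields, and so leads to the second theorem of \cite{LZ}.

By \cite{MS}, the $\GSV$ index of a logarithmic field with an isolated zero is
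at least $1+(-1)^n\tau$. Liu and Zhang determined when this bound is reached.

\begin{theo}\label{second}
The germ $(D,0)$ is weighted homogeneous if and only if some logarithmic vector
field $\nu$ with an isolated zero at $0$ has $\GSV(\nu,D,0)=1+(-1)^n\tau$.
\end{theo}

The hard case is that of even $n$ and $h(0)=0$. We follow the plan of
\cite{LZ}: the linear part of $\nu$ has $0$ as a simple eigenvalue, and so $f$
has corank at most one. In the first step, Lemma~\ref{degree} replaces Suwa's
residue formula and local duality. In the second, a single formal integral
curve replaces the normal form of $\nu$.

\section{Preliminaries}

\subsection{Vector Fields}
Write $\cO=\CC\{x_0,\dots,x_n\}$, with maximal ideal $\fm$, and
$\nabla f=(f_{x_0},\dots,f_{x_n})$. Then $\cJ_f=(f_{x_0},\dots,f_{x_n})\cO$,
$\mu=\dim_\CC\cO/\cJ_f$ and $\tau=\dim_\CC\cO/((f)+\cJ_f)$. The Euclidean norm
in the coordinates at hand is denoted by $|\cdot|$.

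\begin{conv}
The origin is a singular point of $D$, so $f\in\fm^2$. Germs are represented on
a ball $W$ about $0$, so small that $\nabla f\neq0$ on $D\setminus\{0\}$ and
that the connected components of $D\setminus\{0\}$ correspond to the
irreducible components of the germ. For a logarithmic field
$\nu=\sum\nu_i\partial_{x_i}$ we put
\[
\nu(f)=hf,\qquad \cI_\nu=(\nu_0,\dots,\nu_n)\cO,\qquad
M=\Bigl(\frac{\partial\nu_i}{\partial x_j}(0)\Bigr)_{0\leq i,j\leq n}.
\]
\end{conv}

If $n\geq2$ then $D$ is irreducible, since two components would meet in a set
of singular points of dimension $n-1$.

Let $\Phi_t$ be the flow of $\dot x=\nu(x)$ in real time. Each $\Phi_t$ is
holomorphic on its domain, which is open in $W$. The equation $\nu(f)=hf$ shows
that the flow preserves $D$, so it fixes the only singular point. Thus
$\nu(0)=0$ and $d\Phi_t(0)=e^{tM}$. Moreover
\begin{equation}\label{radial}
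\frac{d}{dt}|\Phi_t(x)|^2=\rho(\Phi_t(x)),\qquad\text{where }
\rho(x):=2\operatorname{Re}\sum_{i=0}^n\nu_i(x)\overline{x_i}.
\end{equation}

\begin{defi}
The field $\nu$ is \emph{transverse to the link spheres} of $D$ if $\rho$ has
no zero on $D\setminus\{0\}$ near $0$. It is \emph{non-degenerate} if $M$ is
invertible, or equivalently if $\cI_\nu=\fm$.
\end{defi}

\subsection{Classical Results}
The proof of Theorem~\ref{main} uses three standard facts.

\begin{enumerate}
\item[(A)] \emph{Saito's criterion} \cite{Sai71}. If $f\in\cJ_f$, then $(D,0)$
is weighted homogeneous.
\item[(B)] \emph{Degree and multiplicity} \cite[\S5]{AGV}. If a holomorphic
germ $F\colon(\CC^{n+1},0)\to(\CC^{n+1},0)$ has an isolated zero, then the
degree of $F/|F|$ on a small sphere is $\dim_\CC\cO/(F_0,\dots,F_n)$.
\item[(C)] \emph{Curve selection}. If $u$ is real analytic and $0$ lies in the
closure of $\{u>0\}$, there is a real analytic arc $\gamma$ with $\gamma(0)=0$
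and $u(\gamma(t))>0$ for small $t>0$ \cite{Loj}. Likewise, if a holomorphic
function does not vanish identically on a complex analytic set germ $(Y,0)$,
then it does not vanish identically on some holomorphic arc
$(\CC,0)\to(Y,0)$; one cuts $Y$ down to a curve and normalizes it.
\end{enumerate}

\subsection{The GSV Index}
The index of G\'omez-Mont, Seade and Verjovsky \cite{GSV} occurs only in
Section~\ref{sec:gsv}. As in \cite{LZ}, we compute it by G\'omez-Mont's formula
\cite[Theorem 1]{GM}; see also \cite[\S1]{MS}. If $\nu$ is logarithmic with an
isolated zero in $\CC^{n+1}$ and $A=\cO/\cI_\nu$, the formula reads
\begin{equation}\label{gm}
\GSV(\nu,D,0)=
\begin{cases}
\dim_\CC A/fA-\tau & \text{for odd } n,\\
\dim_\CC hA+\tau & \text{for even } n.
\end{cases}
\end{equation}

\section{The Two Criteria of Weighted Homogeneity}

\subsection{Non-degenerate Vector Fields}
We begin with the Bochnak--\L ojasiewicz inequality \cite{BL}. We include the
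usual proof, because Section~\ref{sec:gsv} needs a constant that does not
depend on the coordinates.

\begin{lemm}\label{bl}
In any coordinates, $|f(x)|\leq|x|\,|\nabla f(x)|$ for all $x$ near $0$.
\end{lemm}

\begin{proof}
Otherwise (C) gives a real analytic arc $\gamma$ from $0$ along which
$|f|>|x|\,|\nabla f|$ for small $t>0$. By the chain rule,
\[
\frac{t\,|(f\circ\gamma)'(t)|}{|f(\gamma(t))|}
\leq\frac{t\,|\gamma'(t)|}{|\gamma(t)|}.
\]
Letting $t\to0$ gives
$\operatorname{ord}(f\circ\gamma)\leq\operatorname{ord}\gamma$, which
contradicts $f\in\fm^2$.
\end{proof}

In particular, $\nabla f$ has an isolated zero. The pair
$(\nu,\overline{\nabla f})$ on the link is what defines the index in
\cite{GSV}. We consider it on the whole sphere.

\begin{lemm}\label{degree}
Let $\nu$ be logarithmic, and suppose that $|h(x)|\,|x|<|\nu(x)|$ for all
$x\neq0$ near $0$. Then
\[
\dim_\CC\cO/\cI_\nu=(-1)^{n+1}\mu .
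\]
In particular, $n$ is odd.
\end{lemm}

\begin{proof}
On a small sphere, Lemma~\ref{bl} gives
\[
\Bigl|\sum_i\nu_if_{x_i}\Bigr|=|h|\,|f|\leq|h|\,|x|\,|\nabla f|
<|\nu|\,|\nabla f|.
\]
So the Cauchy--Schwarz inequality for $\nu$ and $\overline{\nabla f}$ is
strict, and the segment joining these two vectors avoids $0$. They therefore
have the same degree. Complex conjugation of $\CC^{n+1}$ has degree
$(-1)^{n+1}$, and (B) gives the formula.
\end{proof}

\begin{theo}\label{nondeg}
If $D$ has a non-degenerate logarithmic vector field $\nu$, then $f\in\cJ_f$.
\end{theo}

\begin{proof}
If $h(0)\neq0$, then $f=\nu(f)/h\in\cJ_f$. If $h(0)=0$, then Lemma~\ref{degree}
applies, because $|\nu(x)|\geq c|x|$ near $0$ for some $c>0$. Since
$\cI_\nu=\fm$, it gives $\mu=1$. Hence $\cJ_f=\fm$, which contains $f$.
\end{proof}

\subsection{Transverse Vector Fields}
A contracting flow also contracts the limits of secants, that is, the vectors
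of Whitney's cone $C_5$ \cite{Whi}. We need this in the following form.

\begin{lemm}\label{secant}
Let $\nu$ be logarithmic, and let $X$ be a union of irreducible components of
$D$ such that $\rho<0$ on $X\setminus\{0\}$. If
$\alpha,\beta\colon(\CC,0)\to(X,0)$ are holomorphic and
$\alpha(s)-\beta(s)=s^kv+O(s^{k+1})$, then $e^{tM}v\to0$ as $t\to+\infty$.
\end{lemm}

\begin{proof}
Let $K=X\cap\{|x|\leq\epsilon\}$ with $\epsilon$ small. By \eqref{radial}, a
trajectory starting in the compact set $K$ stays there. So for every $t\geq0$
the map $\Phi_t$ is defined and holomorphic near $K$. For $0<\delta<\epsilon$
we have $\rho\leq-c_\delta<0$ on $K\cap\{|x|\geq\delta\}$, and hence
$|\Phi_t|<\delta$ on $K$ once $t>\epsilon^2/c_\delta$. Thus
$\sup_K|\Phi_t|\to0$.

Fix $r>0$ such that $\alpha$ and $\beta$ are holomorphic near the disc
$|s|\leq r$ and map it into $K$. For each $t\geq0$ the map
$\Phi_t\circ\alpha-\Phi_t\circ\beta$ is holomorphic near this disc. Since
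$\Phi_t(a)-\Phi_t(b)=\bigl(e^{tM}+O(|a|+|b|)\bigr)(a-b)$ for $a,b$ near $0$, it
has the expansion
\[
\Phi_t(\alpha(s))-\Phi_t(\beta(s))=s^ke^{tM}v+O(s^{k+1}).
\]
Cauchy's inequality now gives $|e^{tM}v|\leq2r^{-k}\sup_K|\Phi_t|\to0$.
\end{proof}

\begin{theo}\label{transverse}
A logarithmic vector field transverse to the link spheres of $D$ is
non-degenerate.
\end{theo}

\begin{proof}
After shrinking $W$, the function $\rho$ has constant sign on each punctured
irreducible component of $D$. Suppose first that these signs agree, as they
must if $D$ is irreducible. Changing $\nu$ to $-\nu$ if needed, we have
$\rho<0$ on $D\setminus\{0\}$.

Let $v\in\CC^{n+1}$ be such that the directional derivative $\partial_vf$
vanishes identically on no component of $D$. This excludes only finitely many
proper linear subspaces. Consider the analytic set
\[
Y=\Bigl\{(x,c)\ \Big|\ f(x)=0,\ \ \frac{f(x+cv)-f(x)}{c}=0\Bigr\}
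\subset(\CC^{n+1}\times\CC,0).
\]
The difference quotient is holomorphic and equals $\partial_vf(x)$ at $c=0$.
Since $f\in\fm^2$, the set $Y$ contains the origin, and so it has dimension at
least $n$ there. But $Y\cap\{c=0\}=D\cap\{\partial_vf=0\}$ has dimension $n-1$.
By (C) there is a holomorphic arc $(\beta(s),c(s))$ in $(Y,0)$ with
$c\not\equiv0$. Both $\beta$ and $\alpha=\beta+cv$ are arcs in $D$, so
Lemma~\ref{secant} gives $e^{tM}v\to0$. Such vectors $v$ span $\CC^{n+1}$.
Hence $e^{tM}\to0$, and $M$ has no kernel.

If both signs occur, then $n=1$. Let $\alpha$ parametrize a branch on which
$\rho<0$, and take $\beta=0$. By Lemma~\ref{secant}, $e^{tM}v\to0$ for some
$v\neq0$, so $M$ has an eigenvalue with negative real part. The same argument
for $-\nu$ gives one with positive real part. The $2\times2$ matrix $M$ is
therefore invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
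In weighted homogeneous coordinates, the Euler field
$\sum w_ix_i\partial_{x_i}$, with all $w_i>0$, is logarithmic and has an
isolated zero, and $\rho=2\sum w_i|x_i|^2$. This proves $(i)\Rightarrow(ii)$.
Theorem~\ref{transverse} gives $(ii)\Rightarrow(iii)$, and Theorem~\ref{nondeg}
with (A) gives $(iii)\Rightarrow(i)$.
\end{proof}

\section{Equality in the Lower Bound of the GSV Index}\label{sec:gsv}

Let $\nu$ be logarithmic with an isolated zero, and put $A=\cO/\cI_\nu$. If
$hA=0$, then $|h|\leq C|\nu|$ near $0$, and $n$ is odd by Lemma~\ref{degree}.
Together with \eqref{gm}, this recovers the lower bound of \cite{MS}. The case
of equality refines this argument. The next statement is proved with residues
in \cite[\S4]{LZ}.

\begin{prop}\label{simple}
Suppose that $n$ is even, $h(0)=0$ and $\dim_\CC hA=1$. Then $0$ is an
eigenvalue of $M$ of algebraic multiplicity one.
\end{prop}

\begin{proof}
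By Nakayama's lemma, $h\fm\subset\cI_\nu$. Viewing $x$ and $\nu$ as columns, we
can therefore write
\[
h\,x=B\nu
\]
with a holomorphic square matrix $B$. A linear change of coordinates conjugates
$B(0)$. If $B(0)$ were nilpotent, we could make its operator norm less than $1$
by rescaling a Jordan basis. Then $|h|\,|x|<|\nu|$ for $x\neq0$ near $0$, and
$n$ would be odd by Lemma~\ref{degree}.

So $B(0)$ has an eigenvalue $b\neq0$. Taking a left eigenvector as the
coordinate $x_0$, we may assume that the top row of $B(0)$ is $(b,0,\dots,0)$.
The equation $hx_0=\sum_jB_{0j}\nu_j$ then gives $\nu_0\in\fm^2$, so the top
row of $M$ is zero.

Since $\nu$ has an isolated zero, $\nu_0$ is not a zero divisor in
$R=\cO/(\nu_1,\dots,\nu_n)$. In $R$ we have $hx_i=B_{i0}\nu_0$ for all $i$, and
$B_{00}$ is a unit. Hence $h$ is not a zero divisor in $R$, and
$hx_i\in hx_0R$. Cancelling $h$ gives $\fm=(x_0,\nu_1,\dots,\nu_n)$. Thus the
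lower right $n\times n$ block of $M$ is invertible, and the claim follows.
\end{proof}

The next lemma is essentially Schulze's \cite[Proposition 4]{Sch}. We prove it
with the classical integral curve of Briot and Bouquet. The argument is a
coordinate-free form of Saito's observation on the monomials that must occur
in an isolated singularity \cite[Lemma 1.5]{Sai71}.

\begin{lemm}\label{nilpotent}
Let $g\in\CC\{z_1,\dots,z_d\}$ have order at least $3$ and an isolated critical
point at $0$. Let $\chi$ be a holomorphic vector field with $\chi(0)=0$ and
$\chi(g)=kg$, where $k(0)=0$. Then the linear part $L$ of $\chi$ is nilpotent.
\end{lemm}

\begin{proof}
Suppose not, and divide $\chi$ by an eigenvalue of $L$ of largest modulus. Then
$1$ is an eigenvalue of $L$, and no integer $j$ with $|j|\geq2$ is. The
equation $s\gamma'(s)=\chi(\gamma(s))$ has a formal solution
$\gamma=\sum_{j\geq1}\gamma_js^j$ with $\gamma_1\neq0$. Indeed, it asks that
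$L\gamma_1=\gamma_1$, and for $j\geq2$ it prescribes $(j-L)\gamma_j$ in terms
of $\gamma_1,\dots,\gamma_{j-1}$.

The series $u=g\circ\gamma$ satisfies $su'=(k\circ\gamma)u$ and $u(0)=0$. As
$k(0)=0$, a comparison of lowest terms gives $u=0$. Differentiating
$\chi(g)=kg$ and substituting $\gamma$, we then find that
$G=(\nabla g)\circ\gamma$ satisfies
\[
sG'=(k\circ\gamma)\,G-(d\chi\circ\gamma)^{T}G ,
\]
where $d\chi$ is the Jacobian matrix of $\chi$. The partial derivatives of $g$
generate an ideal containing a power of each $z_i$, so $G\neq0$. Let $G_js^j$
be its lowest term. Then $jG_j=-L^TG_j$, and $j\geq2$ because $g$ has order at
least $3$. So $-j$ is an eigenvalue of $L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
For an Euler field, $A=\CC$ and $h$ is a unit, so \eqref{gm} gives the index
$1+(-1)^n\tau$. Conversely, let $\nu$ have this index. By (A) it is enough to
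show that $f\in\cJ_f$.

If $n$ is odd, \eqref{gm} gives $(f)+\cI_\nu=\fm$. Since $f\in\fm^2$, the field
$\nu$ is non-degenerate, and Theorem~\ref{nondeg} applies.

If $n$ is even, \eqref{gm} gives $\dim_\CC hA=1$. We may assume $h(0)=0$, since
otherwise $f=\nu(f)/h\in\cJ_f$. We now reduce to Lemma~\ref{nilpotent} in the
manner of \cite[Lemma 6.1]{LZ2} and \cite[Lemma 4.1]{MS}. The splitting lemma
\cite[Theorem I.2.47]{GLS} provides coordinates in which
\[
f=y_1^2+\dots+y_r^2+g(z_1,\dots,z_d),\qquad r+d=n+1,
\]
where $g$ has order at least $3$ and an isolated critical point, or is absent
if $d=0$. The coefficients of $y_iz_j$ in $\nu(f)=hf$ show that $M$ preserves
the subspace $\{y=0\}$. The field
$\chi=\sum_j\nu(z_j)|_{y=0}\,\partial_{z_j}$ has linear part $M|_{\{y=0\}}$ and
satisfies $\chi(g)=h(0,z)\,g$. By Lemma~\ref{nilpotent} this linear part is
nilpotent, so $d\leq1$ by Proposition~\ref{simple}. Now each $y_i$ lies in
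$\cJ_f$, and a germ in one variable vanishing at $0$ is a multiple of its
derivative. Hence $f\in\cJ_f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV}
V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko,
\emph{Singularities of Differentiable Maps, Vol.~I}, Birkh\"auser, 1985.

\bibitem{BL}
J.~Bochnak and S.~\L ojasiewicz,
\emph{A converse of the Kuiper--Kuo theorem},
Proceedings of Liverpool Singularities Symposium~I,
Lecture Notes in Math. 192, Springer, 1971, 254--261.

\bibitem{GM}
X.~G\'omez-Mont,
\emph{An algebraic formula for the index of a vector field on a hypersurface
with an isolated singularity}, J. Algebraic Geom. 7 (1998), 731--752.

\bibitem{GSV}
X.~G\'omez-Mont, J.~Seade and A.~Verjovsky,
\emph{The index of a holomorphic flow with an isolated singularity},
Math. Ann. 291 (1991), 737--751.

\bibitem{GLS}
G.-M. Greuel, C.~Lossen and E.~Shustin,
\emph{Introduction to Singularities and Deformations}, Springer, 2007.

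\bibitem{LZ}
J.~Liu and X.~Zhang,
\emph{Criteria for weighted homogeneity via logarithmic vector fields},
arXiv:2606.29886.

\bibitem{LZ2}
J.~Liu and X.~Zhang,
\emph{Criteria of isolated weighted homogeneous hypersurface singularities
using logarithmic vector fields}, arXiv:2606.29891.

\bibitem{Loj}
S.~\L ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES notes, 1965.

\bibitem{MS}
D.~da Silva Machado and J.~Seade,
\emph{Generic vector fields on isolated complex hypersurface germs},
arXiv:2605.09210. Numbered references are to the revised version.

\bibitem{MS2}
D.~da Silva Machado and J.~Seade,
\emph{A geometric characterization of weighted homogeneity for reduced complex
analytic germs}, arXiv:2611.16268.

\bibitem{Mor}
K.~Morvan, \emph{Singularities admitting contracting automorphisms},
arXiv:2412.11583.

\bibitem{Sai71}
K.~Saito, \emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen},
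Invent. Math. 14 (1971), 123--142.

\bibitem{SW77}
G.~Scheja and H.~Wiebe,
\emph{\"Uber Derivationen in isolierten Singularit\"aten auf vollst\"andigen
Durchschnitten}, Math. Ann. 225 (1977), 161--171.

\bibitem{Sch}
M.~Schulze,
\emph{Logarithmic comparison theorem versus Gauss--Manin system for isolated
singularities}, Adv. Geom. 10 (2010), 699--708.

\bibitem{Whi}
H.~Whitney, \emph{Local properties of analytic varieties},
Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 205--244.

\end{thebibliography}
\end{document}
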